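\documentclass[11pt, reqno]{amsart}
\usepackage[OT2, T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumitem, parskip}
\usepackage[in]{fullpage}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
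\newtheorem{cor}[subsection]{Corollary}
\newtheorem{conj}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\title{Selmer groups and class groups in quadratic extensions of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G10; Secondary 11G20, 11R29, 11R58}
\keywords{Selmer group, class group, Shafarevich--Tate group, quadratic twist}

\begin{abstract}
Let $A$ be a nonzero abelian variety over a global field $K$ of characteristic $p > 0$. We prove that for every prime $l$, including $l = p$, the $l$-Selmer group of $A$ is unbounded over quadratic extensions of $K$. This settles the function field case of a conjecture that \v{C}esnavi\v{c}ius related to the growth of class groups under hypotheses on $A[l]$. If $A$ is not supersingular, we show that every finite abelian group of order prime to $p$ embeds into the Shafarevich--Tate group of a quadratic twist of $A$. If $A$ is supersingular, its quadratic twists have unbounded rank. The proofs rest on the rationality of a curve defined by simultaneous Artin--Schreier equations.
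\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global field, $A$ a nonzero abelian variety over $K$, and $l$ a prime. For a finite extension $L/K$, write $S^L$ for the spectrum of the ring of integers of $L$ or, in positive characteristic, for the smooth proper curve with function field $L$. This paper is about two folklore conjectures recorded by \v{C}esnavi\v{c}ius in \cite[1.1, 1.2, and \S5]{Ces15}, where $l \neq \Char K$ is assumed.

\begin{conj} \label{conj-cl}
The order of $\Pic(S^L)[l]$ takes arbitrarily large values for quadratic $L/K$.
\end{conj}

\begin{conj} \label{conj-sel}
The order of $\Sel_l A_L$ takes arbitrarily large values for quadratic $L/K$.
\end{conj}

The main theorem of that paper \cite[Thm.~1.5 and Cor.~4.8]{Ces15} links them when $A[l]$ is of a special shape. The first implies the second if $A[l]$ contains $\bZ/l\bZ$ or $\mu_l$, and the second implies the first if $A[l]$ is a successive extension of such groups. For function fields, it yields both conjectures after $K$ is replaced by a finite extension that depends on $l$ and $A$ \cite[Thm.~5.1 and Cor.~5.5]{Ces15}. We remove both the hypotheses on $A[l]$ and the extension of $K$:

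\begin{thm}[\S\ref{pf-main}] \label{main}
If $\Char K = p > 0$, then Conjectures \ref{conj-cl} and \ref{conj-sel} hold for every $A$ and every prime $l$, including $l = p$.
\end{thm}

Away from $p$ we can say which part of the Selmer group grows. Recall that $A$ is \emph{supersingular} if it is geometrically isogenous to a power of a supersingular elliptic curve.

\begin{thm}[Theorems \ref{sha} and \ref{rank}, Corollary \ref{twist}] \label{main-sha}
Suppose that $\Char K = p > 0$.
\begin{enumerate}[label={(\alph*)}]
\item
If $A$ is not supersingular and $B$ is a finite abelian group of order prime to $p$, then there are infinitely many quadratic $L/K$ for which $B$ embeds both into $\Sha(A_L)$ and into the Shafarevich--Tate group over $K$ of the twist of $A$ by $L/K$.
\item
If a supersingular elliptic curve is a geometric isogeny factor of $A$, then $\rk A(L)$ is unbounded for quadratic $L/K$.
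\end{enumerate}
\end{thm}

The counterpart for class groups allows a prescribed Galois action.

\begin{thm}[\S\ref{pf-cl}] \label{main-cl}
Suppose that $\Char K = p > 0$. Let $K'/K$ be a finite Galois extension with group $G$, and let $M$ be a finite $G$-module that has order prime to $p$ or is killed by $p$. There is a quadratic $L/K$, not contained in $K'$, for which $M$ embeds $G$-equivariantly into $\Pic(S^{K'L})$.
\end{thm}

The extensions $L/K$ that we construct are separable and do not enlarge the constant field.

\begin{rem}
The closest earlier result is that of Biswas and Creutz \cite[Thm.~1.1 and Rem.~6.1]{BC26}, who prove Theorem \ref{main-sha} for odd $p$ and \emph{constant} $A$. Part (b) for constant elliptic curves goes back to Tate and Shafarevich \cite{TS67}. Setayesh and Tsimerman \cite{ST20} prove Conjecture \ref{conj-cl} for $K = \bF_p(t)$ and distinct odd $p$ and $l$. Both \cite{ST20} and \cite{BC26} determine the Frobenius action on the Jacobians of the curves $y^2 = x^q - x$, and so treat Galois modules that come from the constant field. The new point in our theorems is that the Galois module is arbitrary.
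\end{rem}

\begin{rem}
For $l = 2 \neq \Char K$, Conjecture \ref{conj-sel} is proved in \cite{Ces17}. For odd $l$ and a class of nonconstant $A$, Landesman and Levy \cite{LL25}, improving on Ellenberg and Landesman \cite{EL23}, compute moments of Selmer groups of quadratic twists. They need the constant field to be large in terms of the moment, so their theorem does not give unboundedness over a fixed $K$.
\end{rem}

\subsection{The method of the proof}
Suppose that $p$ is odd and $l \neq p$. Let $X$ be the curve $y^2 = x^p - x$, and let $F/K$ be an extension over which $A[l]$ becomes constant. A point of $X(FL)$ lets us pull back a cohomology class from $X$ and corestrict it to an element of $\Sel_l A_L$. We therefore need many points of $X$ over $F(\sqrt{u})$ for a single $u$, and the difficulty is that $u$ must lie in $K$ rather than in $F$.

We look for points $(s_i, c_i\sqrt{u})$ with $c_i \in F$ fixed in advance. The resulting equations $s_i^p - s_i = c_i^2u$ are additive in $u \in K$ and $s_i \in F$. For general $c_i$ they define a form of $\bG_a$ over $K$, and this form splits once the $c_i$ are raised to a high power of $p$. Weak approximation then gives enough solutions to prescribe the correspondences between the points and all their conjugates. These correspondences compute the Cassels--Tate pairing on the Selmer classes that we construct.

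Forms of $\bG_a$ are studied in \cite{Rus70}, and our use of them is akin to Shioda's theorem \cite{Shi77} that supersingular Kummer surfaces are unirational. The classes on $X$ come from the mismatch between a nonsupersingular abelian variety and a supersingular curve. The same mismatch is exploited in \cite{BC26} through Milne's work \cite{Mil68} on constant abelian varieties.

\subsection{What is not proved}
The construction needs positive characteristic, and we prove neither conjecture for number fields. There we offer only Proposition \ref{factors}, which extends the comparison of \cite{Ces15} to arbitrary $A[l]$ by standard arguments. We also make no claim about the $p$-part of $\Sha$, or about $\Sha$ for supersingular $A$.

\subsection{The contents of the paper}
We solve the additive equations in \S\ref{AS} and construct the points of $X$ in \S\ref{orth}. Theorem \ref{main-sha} is proved in \S\ref{sec-sha}. The case $l = p$, which uses \S\ref{AS} but not \S\ref{orth}, occupies \S\ref{sec-p}. In \S\ref{sec-cl} we treat class groups and deduce Theorem \ref{main}.

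\subsection{Notation}
Except in Proposition \ref{factors}, $K$ has characteristic $p > 0$. Separable extensions of $K$ are taken inside a fixed separable closure $K^s$, and $\bF \subset K^s$ is the algebraic closure of $\bF_p$. For a finite separable $F/K$, we let $k_F$ be the constant field of $F$ and $D^F$ the smooth proper connected $\bF$-curve with function field $F\bF$. We write $\cA$ for the abelian scheme that extends $A$ over its locus of good reduction.

\subsection{Conventions}
Cohomology is fppf, and hence \'{e}tale when the coefficients are smooth. The group $\Sel_n A_L$ consists of the classes in $H^1(L, A[n])$ that vanish in every $H^1(L_w, A)$. At a place $w$ of good reduction, Lang's theorem gives $H^1(\cO_w, \cA) = 0$, so a class that extends over $\cO_w$ satisfies the local condition at $w$.

\section{Artin--Schreier equations with a common unknown} \label{AS}

Fix a finite separable extension $F/K$. Call a nonempty finite family $(a_i)_{i \in I}$ in $F$ \emph{free} if the elements $\tau(a_i)$, indexed by the $i \in I$ and the $K$-embeddings $\tau \colon F \to K^s$, are linearly independent over $\bF_p$.

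\begin{lemma} \label{free}
Let $a$ be a nonconstant polynomial over $\bF_p$. There are families $(c_i)_{i \in I}$ in $F$ for which $(a(c_i))_{i \in I}$ is free and which approximate prescribed values at finitely many given places.
\end{lemma}

\begin{proof}
Pick distinct places $v_i$ of $K$ that split completely in $F$ and lie below none of the given places. By weak approximation, we may require $c_i$ to have a pole at one place above $v_i$ and to be integral at all other places above all the $v_j$. For each pair $(\tau, i)$, the Galois closure of $F$ then has a place at which $\tau(a(c_i))$ has a pole while all the other $\tau'(a(c_j))$ are integral.
\end{proof}

\begin{prop} \label{line}
Let $a_i, b_i \in F$ for $i \in I$, with $(a_i)$ free. For $e \ge 0$, let $Z_e$ be the affine $K$-scheme whose points in a $K$-algebra $R$ are the tuples $(u, (s_i)) \in R \times (F \otimes_K R)^I$ satisfying
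\[
s_i^p - s_i = a_i^{p^e} u + b_i^{p^e} \qquad \text{for all } i \in I.
\]
For all large $e$, one has $Z_e \cong \bA^1_K$. The coordinate $z$ on $Z_e$ may be chosen so that $u = P(z)$, where $P \in K^p[z]$ has degree $N = p^{[F : K] \cdot \#I}$ and its derivative is a constant $\kappa \in K^\times$.
\end{prop}

\begin{proof}
Over $K^s$, the map $u \colon Z_0 \to \bA^1$ is the fiber product of the Artin--Schreier covers $s^p - s = \tau(a_i)u + \tau(b_i)$, so it is finite \'{e}tale of degree $N$. By freeness, a nontrivial $\bF_p$-linear combination of the right hand sides has degree $1$ in $u$, so it is not of the form $h^p - h$ with $h \in K^s(u)$. Hence $Z_0$ is geometrically connected.

The same reasoning applies to the scheme $Z'$ obtained by setting all $b_i = 0$. This is a subgroup of a vector group, so it is a smooth connected unipotent group of dimension $1$. Over the perfect closure of $K$, it is therefore isomorphic to $\bG_a$ (see \cite{Rus70}), and its torsor $Z_0$ is an affine line. Consequently, $Z_0$ is an affine line over $K^{1/p^e}$ for large $e$.

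Since $F/K$ is separable, $Z_e$ is the base change of $Z_0$ along the $p^e$-power map $K \to K$. Thus $Z_e \cong \bA^1_K$. Increasing $e$ by $1$ raises the coefficients of $P$ to the $p$th power. The derivative of $P$ is a nonzero constant because $u$ is \'{e}tale.
\end{proof}

In particular, for $z \in K$ and $u = P(z)$, one has the equality of differentials $du = \kappa\, dz$.

\section{Orthogonal maps to a supersingular curve} \label{orth}

\subsection{The curve $X$} \label{curve}
Let $X$ be the smooth proper $\bF_p$-curve given by
\[
y^2 = x^p - x \quad \text{if } p > 2, \qquad\qquad y^2 + y = x^3 \quad \text{if } p = 2.
\]
It has a single point $\infty$ at infinity, which we use to embed it into its Jacobian $J$. Let $\Gamma$ be the group of the following automorphisms of $X_\bF$:
\[
\begin{aligned}
\gamma_{\lambda, \beta} \colon (x, y) &\mapsto (\lambda^2 x + \beta,\ \lambda y), && \lambda^{2(p - 1)} = 1,\ \ \beta \in \bF_p, && \text{if } p > 2, \\
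(x, y) &\mapsto (x + \beta,\ y + \beta^2 x + \beta'), && \beta \in \bF_4,\ \ \beta'^2 + \beta' = \beta^3, && \text{if } p = 2.
\end{aligned}
\]
It fixes $\infty$ and contains the hyperelliptic involution $\iota$, which acts on $J$ as $-1$.

For $l \neq p$, the representation $V = V_l J$ of $\Gamma$ is absolutely irreducible. Indeed, for $p > 2$ the quotient of $X$ by the translations $\gamma_{1, \beta}$ is the $y$-line, so $\sum_\beta \gamma_{1, \beta} = 0$ on $V$. The $p - 1 = \dim V$ nontrivial characters of the translation subgroup are permuted transitively by $\Gamma$, so each occurs once, and irreducibility follows. For $p = 2$, the group $\Gamma$ is quaternion of order $8$, its center acts nontrivially, and $\dim V = 2$. In both cases, $\#\Gamma = 2p \dim V$. The $p^2$-Frobenius commutes with $\Gamma$, so it is a scalar and $J$ is supersingular.

\subsection{Correspondences} \label{corr}
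For nonconstant maps $f, f' \colon D \to X_\bF$ from a smooth proper connected $\bF$-curve, set
\[
[f, f'] = f_* f'^* \in \End(J_\bF).
\]
Replacing $D$ by a finite cover multiplies $[f, f']$ by the degree, so the vanishing of $[f, f']$ does not depend on the choice of $D$.

Suppose that $f \neq \gamma f'$ for all $\gamma \in \Gamma$. For a closed point $\fp \in D$, let $m_\fp(\gamma)$ be the multiplicity at $\fp$ of the pullback of the diagonal under $(f, \gamma f')$. The Lefschetz formula reads
\[
\textstyle \sum_\fp m_\fp(\gamma) = \deg f + \deg f' - \Tr([f, f']\gamma^{-1} \mid V).
\]
On $V$ one has $\sum_\gamma \gamma = 0$ and, by Schur orthogonality, $\sum_\gamma \Tr(T\gamma^{-1})\gamma = 2p\,T$ for every $T \in \End(V)$. Multiplying the Lefschetz formula by $\gamma$ and summing therefore gives
\begin{equation} \label{lef}
-2p\,[f, f'] = \sum_\fp T_\fp, \qquad \text{where} \quad T_\fp = \sum_{\gamma \in \Gamma} m_\fp(\gamma)\gamma \in \End(J_\bF).
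\end{equation}
Note that $T_\fp = 0$ if $m_\fp(\iota\gamma) = m_\fp(\gamma)$ for all $\gamma$. The same holds if $p > 2$ and $m_\fp(\gamma_{\lambda, \beta})$ does not depend on $\beta$.

\subsection{Points of $X$} \label{points}
Define polynomials $a$ and $b$, an equation for $\omega$ in terms of $u$, and a pair $f(c, s)$ by
\[
\begin{aligned}
a(c) &= c^2, & b(c) &= 0, & \omega^2 &= u, & f(c, s) &= (s,\ c\omega) && \text{if } p > 2, \\
a(c) &= c^4 + c, & b(c) &= c^6, & \omega^2 + \omega &= u^3, & f(c, s) &= (u + c^2,\ \omega + cu + s) && \text{if } p = 2.
\end{aligned}
\]
Substitution shows that $f(c, s)$ is a point of $X$ whenever
\begin{equation} \label{eq-s}
s^p - s = a(c)u + b(c).
\end{equation}
We also set $\rho(c) = a(c)^{p - 1}$.

\begin{lemma} \label{local}
Let $u, \omega, c, c', s, s'$ be rational functions on $D$, with $\omega$ as in \ref{points} and with both $(c, s)$ and $(c', s')$ satisfying \eqref{eq-s}. Suppose that $ucc' \neq 0$ and $\rho(c) \neq \rho(c')$, and set $f = f(c, s)$ and $f' = f(c', s')$. Then $f \neq \gamma f'$ for all $\gamma \in \Gamma$. Moreover, for a closed point $\fp \in D$ and an absolute value $|\cdot|$ attached to $\fp$:
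\begin{enumerate}[label={(\alph*)}]
\item \label{loc-a}
If $c$, $c'$, and $\rho(c) - \rho(c')$ are units at $\fp$, then $T_\fp = 0$.
\item \label{loc-b}
If $|u|$ exceeds a bound that depends only on $|c|$, $|c'|$, and $|\rho(c) - \rho(c')|$, then $f(\fp) = f'(\fp) = \infty$ and $T_\fp = 0$.
\item \label{loc-c}
If $c$ and $c'$ are units at $\fp$, and $u$, $c - c'$, and $s - s'$ vanish at $\fp$, then $T_\fp$ is the integer $\ord_\fp(c - c')$ if $p > 2$, and $2\ord_\fp(c - c')$ if $p = 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The case $p > 2$.} For $\gamma = \gamma_{\lambda, \beta}$ we have
\[
y(f) - y(\gamma f') = (c - \lambda c')\omega \qquad \text{and} \qquad \textstyle\prod_\lambda (c - \lambda c') = \rho(c) - \rho(c').
\]
Thus $f \neq \gamma f'$. Each $|c - \lambda c'|$ is bounded below in terms of the quantities in \ref{loc-b} and equals $1$ in \ref{loc-a}.

Suppose that we are in \ref{loc-a} with $|u| \le 1$, or in \ref{loc-c}. Then $f(\fp)$ and $f'(\fp)$ lie in $X \setminus \{\infty\}$, on which $y$ is an \'{e}tale coordinate. Hence $m_\fp(\gamma) = \ord_\fp((c - \lambda c')\omega)$ if $f(\fp) = \gamma f'(\fp)$, and $m_\fp(\gamma) = 0$ otherwise. In \ref{loc-a} with $|u| = 1$, all the multiplicities vanish. In \ref{loc-a} with $|u| < 1$, the point $f'(\fp)$ is fixed by $\iota$, so $m_\fp(\iota\gamma) = m_\fp(\gamma)$. In \ref{loc-c}, the stabilizer of $f(\fp) = f'(\fp)$ has one element for each $\lambda$ and contains $\iota$. The contributions of $\ord_\fp \omega$ therefore cancel, and only the contribution $\ord_\fp(c - c')$ of the identity remains.

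Now suppose that we are in \ref{loc-a} with $|u| > 1$, or in \ref{loc-b}. Then $f(\fp) = f'(\fp) = \infty$. The uniformizer $t = x^{(p - 1)/2}/y$ at $\infty$ satisfies $yt^p = (1 - x^{1 - p})^{-(p - 1)/2}$, so
\[
\left(\frac{t(f)}{t(\gamma f')}\right)^p = \frac{\lambda c'}{c}(1 + \eta) \qquad \text{with} \quad |\eta| \le \max\left(|c\omega|^{-1/p}, |c'\omega|^{-1/p}\right).
\]
In both cases $|\eta| < |c - \lambda c'|/|c'|$, and hence
\[
|t(f) - t(\gamma f')|^p = |t(f')|^p \cdot |\lambda c'/c - 1|.
\]
Thus $m_\fp(\gamma_{\lambda, \beta})$ does not depend on $\beta$.

\emph{The case $p = 2$.} Set $\Delta_\beta = x(f) + x(\gamma f') = c^2 + c'^2 + \beta$. Then $\prod_{\beta \in \bF_4} \Delta_\beta = (\rho(c) - \rho(c'))^2$. As before, $f \neq \gamma f'$, and $|\Delta_\beta|$ is bounded below in \ref{loc-b} and equals $1$ in \ref{loc-a}.

On $X \setminus \{\infty\}$, the coordinate $x$ is \'{e}tale and $\Gamma$ acts freely. In \ref{loc-a} with $|u| \le 1$, all the multiplicities therefore vanish. In \ref{loc-c}, we have $f(\fp) = f'(\fp) \neq \infty$, and the only nonzero multiplicity is $m_\fp(1) = \ord_\fp \Delta_0 = 2\ord_\fp(c - c')$.

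In the remaining cases, $|u| > \max(1, |c|^2, |c'|^2, |\Delta_\beta|^{-2})$ for all $\beta$. View $X$ as an elliptic curve with origin $\infty$. The origin and the points with $|x| \ge |u|$ form a subgroup that contains $f$ and $\gamma f'$, so $|x(f \pm \gamma f')| \ge |u|$. The addition law gives
\[
x(f + \gamma f') + x(f - \gamma f') = \Delta_\beta^{-2},
\]
so the two summands have the same valuation at $\fp$. These valuations are $-2m_\fp(\iota\gamma)$ and $-2m_\fp(\gamma)$.
\end{proof}

\subsection{Three constants} \label{constants}
Fix $\epsilon_0, \epsilon_1, \epsilon_2 \in \bF^\times$ such that no two of the $\rho(\epsilon_j)$ are conjugate over $\bF_p$. Fix a finite field $k_*$ that contains the $\epsilon_j$ and the roots of the equations $s^p - s = b(\epsilon_j)$. These choices depend only on $p$, and their properties persist when the $\epsilon_j$ are raised to a power of $p$.

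\begin{thm} \label{maps}
Let $F/K$ be a finite separable extension with $k_* \subset F$, let $\Sigma$ be a finite set of places of $K$, and let $n, r \ge 1$ with $p \nmid n$. There are a separable quadratic extension $L/K$, ramified at a place that is unramified in $F$, and nonconstant points $f_1, \dotsc, f_r, f_1', \dotsc, f_r' \in X(FL)$ such that, for all $L$-embeddings $\tau, \tau' \colon FL \to K^s$:
\begin{enumerate}[label={(\roman*)}]
\item \label{m-inf}
the $f_i$ and the $f_i'$ send every place above $\Sigma$ to $\infty$;
\item \label{m-zero}
$[\tau f_i, \tau' f_j'] = 0$ whenever $(\tau, i) \neq (\tau', j)$;
\item \label{m-unit}
$[\tau f_i, \tau f_i']$, computed on $D^{\tau(FL)}$, is a nonzero integer prime to $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Enlarge $\Sigma$ so that it is nonempty and contains the places that ramify in $F$.

\emph{Step 1: the parameters.} Choose places $w_1, \dotsc, w_r$ of $F$ above distinct places $v_1, \dotsc, v_r \notin \Sigma$ such that $F_{w_i} = K_{v_i}$ and the degree $d_i$ of $w_i$ over $k_F$ is prime to $n$. This is possible because, with $q = \#k_F$, the field $F$ has asymptotically $q^d/d$ places of degree $d$, and only $O(q^{d/2})$ of them have residue degree $> 1$ over $K$.

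By Lemma \ref{free}, there are $c_i, c_i' \in F$ such that the family of all the $a(c_i)$ and $a(c_i')$ is free and
\[
\begin{aligned}
&c_i \equiv c_i' \equiv \epsilon_0 \bmod w_i, \qquad \ord_{w_i}(c_i - c_i') = 1, \\
&c_i \equiv \epsilon_1 \bmod w, \qquad c_i' \equiv \epsilon_2 \bmod w \qquad \text{for all } w \neq w_i \text{ above } \{v_1, \dotsc, v_r\}.
\end{aligned}
\]
Replace the $c_i$, $c_i'$, and $\epsilon_j$ by their $p^e$th powers for a large $e \ge 1$, so that now $\ord_{w_i}(c_i - c_i') = p^e$. By Proposition \ref{line}, the $2r$ equations \eqref{eq-s} for the pairs $(c_i, s_i)$ and $(c_i', s_i')$ define an affine line $Z$ over $K$. Let $z$, $P$, $N$, and $\kappa$ be as in that proposition.

By freeness, the elements $\tau c_i$, $\tau' c_j'$, and $\rho(\tau c_i) - \rho(\tau' c_j')$ are nonzero for all $i$, $j$ and all $K$-embeddings $\tau$, $\tau'$ of $F$. Let $\Sigma' \supset \Sigma$ be a finite set, containing none of $v_1, \dotsc, v_r$, such that these elements are units away from $\Sigma' \cup \{v_1, \dotsc, v_r\}$. Choose a further place $v_0$ at which the coefficients of $P$ are integral and at which $\kappa$ and the leading coefficient of $P$ are units.

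\emph{Step 2: the extension and the points.} By weak approximation on the affine line, there is a point of $Z(K)$ such that:
\begin{itemize}
\item at each $v \in \Sigma'$, the absolute value of $u$ is large enough for Lemma \ref{local}\ref{loc-b} to apply above $v$ to all the pairs $(\tau c_i, \tau' c_j')$;
\item for $1 \le i \le r$, the function $u$ vanishes at $v_i$ and $s_i - s_i'$ vanishes at $w_i$;
\item $z$ has a simple pole at $v_0$.
\end{itemize}
The second condition defines a nonempty open subset of $Z(K_{v_i})$: one may take $u = 0$ and solve for the other coordinates by Hensel's lemma, using $k_* \subset F$.

The extension $L = K(\omega)$ is ramified at $v_0$. For $p > 2$ this holds because $u$ has a pole of odd order $N$ there. For $p = 2$, if it were not ramified, then $u^3 + h^2 + h$ would be integral for some $h \in K_{v_0}$ with a pole of order $3N/2$. Then $d(u^3)$ would have a pole of order at most $3N/2 + 1$, whereas $d(u^3) = \kappa u^2\, dz$ has a pole of order $2N + 2$.

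In particular, the $L$-embeddings of $FL$ correspond to the $K$-embeddings of $F$, and $D^{\tau(FL)} \to D^{\tau(F)}$ has degree $2$. Set $f_i = f(c_i, s_i)$ and $f_i' = f(c_i', s_i')$. Lemma \ref{local}\ref{loc-b} gives \ref{m-inf}, which also shows that these points are nonconstant.

\emph{Step 3: the correspondences.} We apply \eqref{lef} to $\tau f_i$ and $\tau' f_j'$. By Lemma \ref{local}\ref{loc-a}--\ref{loc-b}, only a point $\fp$ above one of $v_1, \dotsc, v_r$ can contribute. Let $w$ and $w'$ be the places of $F$ that $\fp$ induces through $\tau$ and $\tau'$. The value of $\tau c_i$ at $\fp$ is conjugate to $\epsilon_0$ if $w = w_i$, and to $\epsilon_1$ otherwise. The value of $\tau' c_j'$ is conjugate to $\epsilon_0$ if $w' = w_j$, and to $\epsilon_2$ otherwise.

By \ref{constants} and Lemma \ref{local}\ref{loc-a}, we get $T_\fp = 0$ unless $w = w_i$ and $w' = w_j$. In that case $v_i = v_j$, so $i = j$. Moreover, $\tau$ and $\tau'$ then both extend to $K_{v_i}$-embeddings of $F_{w_i} = K_{v_i}$ into the completion at $\fp$, so $\tau = \tau'$. This proves \ref{m-zero}.

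If $(\tau, i) = (\tau', j)$, then Lemma \ref{local}\ref{loc-c} applies at the points of $D^{\tau(FL)}$ above $w_i$. The orders of $\tau(c_i - c_i')$ at these points add up to $2d_ip^e$. Hence $[\tau f_i, \tau f_i']$ equals $-d_ip^{e - 1}$ if $p > 2$, and $-d_i2^e$ if $p = 2$. This proves \ref{m-unit}.
\end{proof}

\section{Growth of Shafarevich--Tate groups and of ranks} \label{sec-sha}

\subsection{Cup products} \label{cup}
Let $n$ be prime to $p$, and let $U$ be a smooth connected curve over a finite field. The trace isomorphism $H^3_c(U, \mu_n) \cong \bZ/n\bZ$ is compatible with open immersions and with corestriction along finite \'{e}tale maps. For a finite \'{e}tale commutative $U$-group $M$ killed by $n$, with Cartier dual $M^\vee$, it gives a perfect pairing \cite[V.2.3]{Mil80}
\[
\langle\ ,\ \rangle_U \colon H^2(U, M) \times H^1_c(U, M^\vee) \to \bZ/n\bZ.
\]
Suppose that $U = C$ is proper with constant field $k$ and that $M$ comes from $k$. By the Hochschild--Serre spectral sequence, the \emph{geometrically trivial} classes in $H^2(C, M)$, i.e., those that vanish over $\bF$, form the group $H^1(k, H^1(C_\bF, M))$. On them, the pairing is induced by the geometric cup product $H^1(C_\bF, M) \times H^1(C_\bF, M^\vee) \to \bZ/n\bZ$. The projection formula for this cup product has the following consequence. If $f, f' \colon C \to X_k$ are nonconstant $k$-morphisms for which $[f, f']$ is an integer, then
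\begin{equation} \label{proj}
\langle f^*\nu, f'^*\beta \rangle_C = [f, f'] \cdot \langle \nu, \beta \rangle_{X_k}
\end{equation}
for every geometrically trivial $\nu \in H^2(X_k, M)$ and every $\beta \in H^1(X_k, M^\vee)$.

For any abelian scheme $\mathcal{B}$, we write $\delta$ for the connecting map from $H^1$ to $H^2$ of the sequence $0 \to \mathcal{B}[n] \to \mathcal{B}[n^2] \xrightarrow{n} \mathcal{B}[n] \to 0$. The expression $\langle \delta(-), - \rangle$ is the usual description of the Cassels--Tate pairing (compare \cite[II.\S5]{Mil06}), although we will not need this fact.

\begin{lemma} \label{seed}
Let $A_0$ be a nonsupersingular abelian variety over a finite field $k_0$ of characteristic $p$, and let $n_0 > 1$ be prime to $p$. There are a finite field $k \supset k_0k_*$, a multiple $n$ of $n_0$ prime to $p$, and classes $\alpha \in H^1(X_k, A_0[n])$ and $\beta \in H^1(X_k, A_0[n]^\vee)$ that vanish at $\infty$, such that $\delta\alpha$ is geometrically trivial and $\langle \delta\alpha, \beta \rangle_{X_k} = 1$.
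\end{lemma}

\begin{proof}
Set $W = \prod_{l \mid n_0} \Hom(T_lJ, T_lA_0)$, and choose $k \supset k_0k_*$ so that its Frobenius $\Phi$ acts trivially on $W/n_0W$. The action of $\Phi$ on each factor of $W$ is nontrivial, since otherwise the Frobenius eigenvalues of $A_0$ would be those of the supersingular $J$. Hence $\Phi - 1 = n\Psi$, where $n$ is a multiple of $n_0$ with the same prime factors and $\Psi \in \End(W)$ is nonzero modulo each of these primes. Choose $w \in W$ such that $\Psi w$ has order $n$ in $W/nW$.

We have $H^1(X_\bF, A_0[n^j]) = W/n^jW$. Since $w$ is $\Phi$-invariant modulo $n$, it comes from a class $\alpha \in H^1(X_k, A_0[n])$. Subtracting a class pulled back from $k$, we make $\alpha$ vanish at $\infty$. The map $W/n^2W \to W/nW$ is onto, so $\delta\alpha$ is geometrically trivial.

If $m\,\delta\alpha = 0$, then $m\alpha$ lifts to $H^1(X_k, A_0[n^2])$, so some $mw + nw'$ is $\Phi$-invariant modulo $n^2$. This means that $m\Psi w \in nW$, so $n \mid m$. Thus $\delta\alpha$ has order $n$, and duality provides a $\beta$ with $\langle \delta\alpha, \beta \rangle_{X_k} = 1$. By \ref{cup}, this value depends only on the restriction of $\beta$ to $X_\bF$, so we may make $\beta$ vanish at $\infty$ as well.
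\end{proof}

\begin{thm} \label{sha}
Suppose that $A$ is not supersingular, and let $n_0 > 1$ be prime to $p$. There is a multiple $n$ of $n_0$, prime to $p$, with the following property. For every $r \ge 1$, there is a quadratic $L/K$ for which $\Sha(A_L)$ has a subgroup isomorphic to $(\bZ/n\bZ)^r$ that meets $n\Sha(A_L)$ trivially.
\end{thm}

\begin{proof}
An abelian variety is supersingular if and only if all its Newton slopes are $1/2$ \cite[Thm.~4.2]{Oor74}, and the Newton polygon of the fibers of $\cA$ is constant on a dense open \cite[\S2.3]{Kat79}. Hence some closed fiber $A_0$ of $\cA$ is not supersingular. Apply Lemma \ref{seed} to it to get $k$, $n$, $\alpha$, and $\beta$.

\emph{Step 1: making the torsion constant.} Extend the constants of the locus of good reduction from $k_K$ to $k$. Over the resulting curve, the isomorphisms from $A_0[n^2]$ to $\cA[n^2]$ form a finite \'{e}tale cover, and the fiber $A_0$ gives a $k$-point of this cover. The function field $F$ of the connected component through this point is finite separable over $K$, has constant field exactly $k$, and comes with an isomorphism $A_0[n^2]_F \cong A[n^2]_F$.

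Let $\Sigma$ be a nonempty finite set containing the places of bad reduction for $A$ and those that ramify in $F$. Take $L$, $f_i$, and $f_i'$ from Theorem \ref{maps}. Then $FL$ has constant field $k$, and we view the $f_i$ and $f_i'$ as $k$-morphisms $S^{FL} \to X_k$. Let $U \subset S^L$ and $U' \subset S^{FL}$ be the complements of the places above $\Sigma$. The map $\pi \colon U' \to U$ is finite \'{e}tale, and over $U'$ we identify $\cA[n^2]$ with $A_0[n^2]$.

\emph{Step 2: the classes.} Set
\[
\xi_i = \pi_*(f_i^*\alpha) \in H^1(U, \cA[n]).
\]
At a place $w$ of $FL$ above $\Sigma$, the class $f_i^*\alpha$ vanishes over the residue field by Theorem \ref{maps}\ref{m-inf}, and hence also over $\cO_w$. Thus $\xi_i$ is locally trivial outside $U$, so $\xi_i \in \Sel_n A_L$.

Since $\beta$ vanishes at $\infty$, it lifts to $H^1_c(X_k \setminus \{\infty\}, A_0[n]^\vee)$. The preimage of $X_k \setminus \{\infty\}$ under $f_j'$ lies in $U'$, so $f_j'^*\beta$ lifts to a class $\beta_j \in H^1_c(U', A_0[n]^\vee)$. Set
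\[
\eta_j = \pi_*\beta_j \in H^1_c(U, \cA[n]^\vee).
\]

\emph{Step 3: the pairing.} Our identification over $U'$ is at level $n^2$, so $\delta\xi_i = \pi_*(f_i^*\delta\alpha)$. The projection formula and base change give
\[
\langle \delta\xi_i, \eta_j \rangle_U = \sum_Y \langle \mathrm{pr}_1^*f_i^*\delta\alpha,\ \mathrm{pr}_2^*\beta_j \rangle_Y,
\]
where $Y$ runs over the connected components of $U' \times_U U'$. The function field of $Y$ is the compositum of the images of two $L$-embeddings $\tau$, $\tau'$ of $FL$, and $\tau = \tau'$ only if $Y$ is the diagonal.

Let $C$ be the smooth compactification of $Y$, and let $k'$ be its constant field. The two pullbacks of $A_0[n]$ to $Y$ come from $k'$. They are identified with each other through $\cA[n]$, and this identification also comes from $k'$, because $Y$ is geometrically connected over $k'$. The term indexed by $Y$ may therefore be computed on $C$, where it has the form \eqref{proj} for the maps $\tau f_i$ and $\tau' f_j'$ and for base changes of $\delta\alpha$ and $\beta$ to $X_{k'}$. By Theorem \ref{maps}\ref{m-zero}--\ref{m-unit},
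\begin{equation} \label{diag}
\langle \delta\xi_i, \eta_j \rangle_U = 0 \quad \text{for } i \neq j, \qquad \text{and} \qquad \langle \delta\xi_i, \eta_i \rangle_U = [f_i, f_i'] \in (\bZ/n\bZ)^\times.
\end{equation}

Finally, suppose that the image of $\xi = \sum m_i\xi_i$ in $\Sha(A_L)$ lies in $n\Sha(A_L)$. The group $\Sel_{n^2} A_L$ surjects onto $\Sha(A_L)[n^2]$, and the Kummer classes of points lift to it. Hence $\xi$ lifts to $\Sel_{n^2} A_L \subset H^1(U, \cA[n^2])$, so $\delta\xi = 0$. By \eqref{diag}, every $m_i$ is divisible by $n$. The images of the $\xi_i$ therefore generate the required subgroup.
\end{proof}

\begin{cor} \label{twist}
Theorem \ref{main-sha}(a) holds.
\end{cor}

\begin{proof}
We may assume that $B = (\bZ/m\bZ)^r$ with $m > 1$. Let $s$ be the number of generators of the finite group $\Sha(A)[m]$. Set $n_0 = 2m$ if $p > 2$, and $n_0 = m$ if $p = 2$. Theorem \ref{sha} gives an $L$ with $(\bZ/n_0\bZ)^{r + s} \subset \Sha(A_L)$. Since $\Sha(A_L)[n_0]$ is finite for each $L$, letting $r$ grow gives infinitely many such $L$.

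Let $A'$ be the twist of $A$ by $L/K$. There are isogenies in both directions between $A \times A'$ and the Weil restriction of $A_L$ whose composite is $2$. They induce a map $\Sha(A_L) \to \Sha(A) \times \Sha(A')$ whose kernel is killed by $2$, so the target contains $(\bZ/m\bZ)^{r + s}$. The kernel of the projection of this subgroup to $\Sha(A)[m]$ contains $(\bZ/m\bZ)^r$ and lies in $\Sha(A')$.
\end{proof}

\begin{thm} \label{rank}
If a supersingular elliptic curve is a geometric isogeny factor of $A$, then for every $r \ge 1$ there is a quadratic $L/K$ with $\rk A(L) \ge r$.
\end{thm}

\begin{proof}
Since $J$ is supersingular, there are homomorphisms $\varphi \colon J_F \to A_F$ and $\psi \colon A_F \to J_F$ with $\psi\varphi \neq 0$ over some finite Galois extension $F/K$ containing $k_*$. Apply Theorem \ref{maps}, and let $R_i \in A(L)$ be the trace of $\varphi(f_i) \in A(FL)$. If $\sum m_iR_i = 0$, then applying $\psi$ gives
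\[
\sum_{i}\ \sum_{\tau \in \Gal(FL/L)} m_i\, (\psi \circ \tau\varphi)(\tau f_i) = 0 \quad \text{in } J(FL).
\]
The endomorphisms $\psi \circ \tau\varphi$ of $J$ are defined over $\bF$, so this is a relation between maps $D^{FL} \to J_\bF$. On the Jacobian of $D^{FL}$, it induces $\sum m_i\, (\psi \circ \tau\varphi) \circ (\tau f_i)_* = 0$. Composing with $f_j'^*$ leaves $m_j\, \psi\varphi\, [f_j, f_j'] = 0$, so $m_j = 0$.
\end{proof}

\section{Growth of $p$-Selmer groups in characteristic $p$} \label{sec-p}

For a global or local field $E$ of characteristic $p$, the map $h \mapsto dh$ identifies $H^1(E, \alpha_p) = E/E^p$ with the group of exact differentials. The map $h \mapsto dh/h$ identifies $H^1(E, \mu_p) = E^\times/E^{\times p}$ with the group of logarithmic differentials, which are the differentials fixed by the Cartier operator $\mathcal{C}$ \cite[III.4.14]{Mil80}. We use these identifications throughout the section.

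\begin{lemma} \label{sel-cond}
Let $F/K$ be finite separable, let $H$ be $\alpha_p$ or $\mu_p$, and let $\varphi \colon H_F \to A[p]_F$ be a homomorphism. There are a nonempty finite set $\Sigma$ of places of $K$ and an integer $m \ge 1$ with the following property. Let $L/K$ be a separable quadratic extension in which the places of $\Sigma$ split. If $\theta \in H^1(FL, H)$ is regular on $S^{FL}$ and vanishes to order at least $m$ above $\Sigma$, then $\varphi_*\theta \in \Sel_p A_{FL}$.
\end{lemma}

\begin{proof}
Choose $\Sigma$ so that $A$ has good reduction and $\varphi$ extends away from $\Sigma$. Write $H$ as the kernel of the Frobenius of $\bG = \bG_a$ or $\bG_m$. At a place $w$ with uniformizer $t$, represent $\theta$ by $h = \sum h_jt^j$ or by $h = h_0t^{j_0}\prod_{j > 0}(1 + h_jt^j)$, respectively, and discard the terms or factors that are $p$th powers. Regularity of $\theta$ then gives $h \in \bG(\cO_w)$, which settles the local conditions away from $\Sigma$.

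If $w$ is above $\Sigma$, then $(FL)_w = F_v$ for one of finitely many places $v$ of $F$, and $h$ is congruent to the identity modulo $t^m$. Pushing the Frobenius $H$-torsor $\bG \to \bG$ out along $\varphi$ gives an $A$-torsor over $\bG_{F_v}$. Its fiber at $h$ is the image of $\theta$ in $H^1(F_v, A)$. This torsor is smooth over $\bG_{F_v}$ and has a rational point above the identity. By the implicit function theorem, it has one above every point near the identity, so any large $m$ works.
\end{proof}

\begin{prop} \label{log}
Let $F/K$ be a finite Galois extension, $\Sigma$ a finite set of places of $K$, and $m, r \ge 1$. There are a separable quadratic extension $L/K$, with $L \not\subset F\bF$ and split at $\Sigma$, and regular logarithmic differentials $\theta_1, \dotsc, \theta_r$ on $S^{FL}$ that vanish to order at least $m$ above $\Sigma$ and whose $\Gal(FL/L)$-conjugates are linearly independent over $\bF_p$.
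\end{prop}

\begin{proof}
We may assume that $r \ge 2$ and that $r$ exceeds the genus of $F$. Lemma \ref{free} and Proposition \ref{line} give a free family $a_1, \dotsc, a_r \in F^p$ and polynomials $P \in K^p[z]$ and $P_i \in F[z]$ with $P_i^p - P_i = a_iP$. Here $P$ has degree $N \ge p^2$ and derivative $\kappa \in K^\times$, and $\deg P_i = N/p$. Enlarge $\Sigma$ so that, away from it, all these polynomials have integral coefficients and the leading coefficient of $P$ is a unit.

Choose $z \in K \setminus K^p$ with poles of large order at the places of $\Sigma$. Set $u = P(z)$ and $s_i = P_i(z)$, let $y \in K^s$ be a solution of $y + y^{-1} = u$, and put
\[
L = K(y), \qquad \theta_i = s_i\,\frac{dy}{y} = \frac{\kappa s_i\, dz}{y - y^{-1}}.
\]
Since $s_i = s_i^p - a_i(y + y^{-1})$ and $da_i = 0$, we have
\[
\theta_i = s_i^p\,\frac{dy}{y} - d\bigl(a_i(y - y^{-1})\bigr).
\]
Thus $\mathcal{C}\theta_i = \theta_i$, so $\theta_i$ is logarithmic.

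Above a place $v$ at which $z$ is integral, $s_i$ is integral and $y$ is a unit, so $\theta_i$ is regular. Suppose that $z$ has a pole of order $j \ge 1$ at $v$. Then $u$ has a pole at $v$, so $v$ splits in $L$ and $y - y^{-1}$ has the same valuation as $u$. For a uniformizer $t$ at $v$, the valuation of $\theta_i/dt$ at any place above $v$, normalized on $K$, is at least
\[
Nj - Nj/p - (j + 1) - C_v \ \ge\ j - 1 - C_v.
\]
Here $C_v$ does not depend on $z$, and $C_v = 0$ for $v \notin \Sigma$. This gives both the regularity and the required vanishing.

Applying $s \mapsto s^p - s$ to an $\bF_p$-linear relation between the conjugates of the $s_i$ gives the same relation between the conjugates of the $a_i$. Hence the differentials $\tau(s_i)\,dy/y$, for $\tau \in \Gal(F/K)$, are independent. Finally, the regular logarithmic differentials on $D^F$ form an $\bF_p$-vector space of dimension at most the genus of $F$. Since $r$ is larger, $y \notin F\bF$.
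\end{proof}

\begin{thm} \label{p-sel}
The order of $\Sel_p A_L$ is unbounded for quadratic $L/K$.
\end{thm}

\begin{proof}
The Frobenius kernel of $A$ is a nonzero infinitesimal subgroup of $A[p]$. It is an extension of a unipotent group by a group of multiplicative type \cite[IV, \S3, 1.1]{DG70}, and a nonzero infinitesimal unipotent group contains $\alpha_p$. Hence $A[p]$ has a nonzero $K$-subgroup $H$ that is either of multiplicative type or isomorphic to $\alpha_p$. The kernel of $H^1(L, H) \to H^1(L, A[p])$ has order at most $p^{2\dim A}$. It thus suffices to find many independent classes in $H^1(L, H)$ that map into $\Sel_p A_L$.

\emph{The multiplicative case.} Choose a finite Galois $F/K$ over which $H$ is a power of $\mu_p$, and a nonzero $\varphi \colon \mu_p \to H_F$. Take $\Sigma$ and $m$ from Lemma \ref{sel-cond}, and then $L$ and $\theta_1, \dotsc, \theta_r$ from Proposition \ref{log}. The corestrictions of the $\varphi_*\theta_i$ to $H^1(L, H)$ map into $\Sel_p A_L$. Their restrictions to $FL$ are the elements
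\[
\sum_{\tau \in \Gal(FL/L)} \tau\varphi \otimes \tau\theta_i \ \in\ \Hom(\mu_p, H_F) \otimes_{\bF_p} H^1(FL, \mu_p) = H^1(FL, H).
\]
These $r$ elements are independent because the $\tau\theta_i$ are.

\emph{The case $H = \alpha_p$.} Take $\Sigma$ and $m$ from Lemma \ref{sel-cond} with $F = K$, and choose $z \in K \setminus K^p$ vanishing on $\Sigma$. For a power $q$ of $p$, the curve $y^2 + y = z^{q + 1}$ has genus $\lfloor q/2 \rfloor$. It carries the regular differentials $z^j\theta$ for $0 \le j < \lfloor q/2 \rfloor$, where
\[
\theta = \frac{dz}{2y + 1} = \frac{dy}{z^q}.
\]
For large $q$ this curve cannot be dominated by $D^K$, so $L = K(y)$ is quadratic over $K$ with the same constant field. The places of $\Sigma$ split in $L$ by Hensel's lemma. The differentials $z^{pi}\theta = d(yz^{pi - q})$ with $m \le pi < \lfloor q/2 \rfloor$ are exact, independent, regular on $S^L$, and vanish to order at least $m$ above $\Sigma$. Their number tends to infinity with $q$.
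\end{proof}

\section{Galois modules in class groups} \label{sec-cl}

\subsection{Proof of Theorem \ref{main-cl}} \label{pf-cl}
A finite $G$-module killed by $n$ embeds into some $(\bZ/n\bZ)[G]^r$, as one sees by writing its dual as a quotient of a free module. We may thus assume that $M = (\bZ/n\bZ)[G]^r$ with $n = p$ or $p \nmid n$. For $n = p$, Proposition \ref{log} gives the claim, because $\Pic(S^{K'L})[p] = H^1(S^{K'L}, \mu_p)$ is the group of regular logarithmic differentials.

For $p \nmid n$, choose a finite field $k \supset k_*$ and a point $Q \in J(k)$ of order $n$, and apply Theorem \ref{maps} to $F = K'k$. The conjugates of the classes $f_j'^*Q \in \Pic^0(S^{FL})$ are the $(\tau' f_j')^*(\tau' Q)$ for $\tau' \in \Gal(FL/L)$. The map $(\tau f_i)_*$ sends the one indexed by $(\tau, i)$ to a point of order $n$ and kills the others. These classes therefore span a free $(\bZ/n\bZ)[\Gal(F/K)]$-module of rank $r$. Its $\Gal(F/K')$-invariants are isomorphic to $M$. They lie in $\Pic^0(S^{K'L})$ because $FL/K'L$ is a constant field extension. \qed

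\subsection{Proof of Theorem \ref{main}} \label{pf-main}
Theorem \ref{main-cl} with $K' = K$ gives Conjecture \ref{conj-cl}. For $l = p$, Conjecture \ref{conj-sel} is Theorem \ref{p-sel}. For $l \neq p$, at least one of Theorems \ref{sha} and \ref{rank} applies to $A$, and we conclude from the exact sequence
\[
0 \to A(L)/lA(L) \to \Sel_l A_L \to \Sha(A_L)[l] \to 0. \qquad \qed
\]

We end with a comparison that is valid in every characteristic. It contains \cite[Thm.~1.5]{Ces15}, and it shows that in part (a) of that theorem $\bZ/l\bZ$ or $\mu_l$ need only be a composition factor of $A[l]$. The symbols $\lesssim$ and $\sim$ denote inequality and equality up to bounded factors that do not depend on $L$.

\begin{prop} \label{factors}
Let $K$ be any global field and $l \neq \Char K$. Let $M_1, \dotsc, M_s$ be the composition factors of the Galois module $A[l]$, and set $K' = K(A[l])$. For separable $L/K$ of bounded degree, set $h_i(L) = \#\Hom_{\Gal(K'L/L)}(\Pic(S^{K'L}), M_i)$. Then
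\[
\textstyle \max_i h_i(L) \ \lesssim\ \#\Sel_l A_L \ \lesssim\ \prod_i h_i(L).
\]
If $M_i$ is $\bZ/l\bZ$ or $\mu_l$, then $h_i(L) \sim \#\Pic(S^L)[l]$.
\end{prop}

\begin{proof}
Fix a nonempty affine open $U \subset S^K$ on which $l$ is invertible and $A$ has good reduction, and let $U_L$ be its preimage in $S^L$. The number of places of $L$ and of $K'L$ not above $U$ is bounded, and so are the orders of the local cohomology groups of subquotients of $A[l]$ at these places. Hence $\#\Sel_l A_L \sim \#H^1(U_L, A[l])$. For the same reason, the inflation-restriction sequence for $K'L/L$ and class field theory give $\#H^1(U_L, M_i) \sim h_i(L)$. The upper bound now follows from the long exact cohomology sequences. The last assertion follows from the computation of $H^1(U_L, \bZ/l\bZ)$ and $H^1(U_L, \mu_l)$ by class field theory and Kummer theory \cite[B.1 and B.2]{Ces15}.

For a subquotient $M$ of $A[l]$, the groups $H^0(U_L, M)$ and $H^3(U_L, M)$ have bounded order, and the Euler characteristic formula \cite[II.2.13]{Mil06} gives $\#H^1(U_L, M) \sim \#H^2(U_L, M)$. For $M' \subset M$, the cohomology sequence shows that
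\[
\#H^1(U_L, M') \lesssim \#H^1(U_L, M) \qquad \text{and} \qquad \#H^2(U_L, M/M') \lesssim \#H^2(U_L, M).
\]
Thus passing to a submodule or to a quotient increases $\#H^1$ by at most a bounded factor, which gives the lower bound.
\end{proof}

\end{document}
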